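\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathcal H}
\newcommand{\WW}{\mathcal W}
\newcommand{\NN}{\mathcal N}
\newcommand{\II}{\mathcal I}
\newcommand{\Pt}[1]{\mathcal P_{#1}}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}
\newcommand{\al}{\alpha}
\newcommand{\dt}{\partial_t}
\newcommand{\les}{\lesssim}
\newcommand{\jn}{\langle\nabla\rangle}
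\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[Unique ergodicity for stochastic wave equations on $\T^2$]
{A short proof of unique ergodicity for stochastic cubic wave equations on the 2-dimensional torus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35L15, 37A25, 60H15}
\keywords{stochastic nonlinear wave equation; invariant measure; asymptotic coupling}

\begin{abstract}
Forlano and Tolomeo proved that the damped cubic wave equation on $\T^2$, forced by space-time white noise smoothed by any positive number of derivatives, has exactly one invariant measure. We give a short self-contained proof of this theorem, on the same state space and for the same parameters. The proof includes the construction of the flow and also gives convergence to equilibrium from every initial datum.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix $s>0$ and $\gamma\in\R$. This paper concerns the stochastic damped wave equation
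\begin{equation}\label{SDNLW}
\dt^2u+\dt u+u-\Delta u+\NN(u)=\sqrt2\,\jn^{-s}\xi,
\qquad \NN(u):=u^3-3\gamma u,
\end{equation}
on $\R_+\times\T^2$. Here $\xi$ is a space-time white noise and $\jn:=(\frac34-\Delta)^{1/2}$. Let $\Phi_t(\bu_0,\xi)$ be the value at time $t$ of the solution $\bu=(u,\dt u)$ with initial datum $\bu_0$. We give a new proof of the following theorem of Forlano and Tolomeo \cite[Theorem 1.1]{FT}. Their state space $X^\al$ is recalled in Section~\ref{SEC:spaces}.

\begin{theorem}\label{THM:erg}
Let $s>0$, $\gamma\in\R$ and $0<\al<\min(s,\frac13)$. There is exactly one Borel probability measure $\rho_s$ on $X^\al$ such that
\[
\int\E[F(\Phi_t(\bu_0,\xi))]\,d\rho_s(\bu_0)=\int F\,d\rho_s
\]
for all $t>0$ and all bounded Borel functions $F:X^\al\to\R$.
\end{theorem}

For small $s$, solutions of \eqref{SDNLW} have infinite energy, so the finite energy theory of \cite{BdP,BOS} does not apply. Nor is the semigroup strong Feller \cite{FT}. For wave equations with white noise forcing, where the invariant measure is an explicit Gibbs measure, ergodicity was studied by Tolomeo \cite{T1,T2} and Seong \cite{Se}. For the opposite regime of finite rank noise, see the recent work of Liu and Lu \cite{LL}.

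We keep the overall plan of \cite{FT}: existence comes from an energy estimate, and uniqueness from a shift of the noise. Each step is carried out by a simpler argument, and no result of \cite{FT} is used. The outside tools are textbook facts from Fourier analysis and probability, recalled where they are needed.

\subsection{Mild formulation and construction of the flow}

Put $D:=\dt+\frac12$, so that the linear operator in \eqref{SDNLW} is $D^2+\jn^2$. Let $S(t)$ be its propagator, acting on pairs $(u,\dt u)$. In particular,
\begin{equation}\label{S}
S(t)(0,f)=e^{-t/2}\Big(\frac{\sin(t\jn)}{\jn}f,\ \cos(t\jn)f-\frac{\sin(t\jn)}{2\jn}f\Big).
\end{equation}
The Duhamel operator and the stochastic convolution are
\[
\II[f](t):=\int_0^tS(t-t')(0,f(t'))\,dt',
\qquad \Psi=(\psi,\dt\psi):=\II[\sqrt2\,\jn^{-s}\xi].
\]
As in \cite{FT}, a solution of \eqref{SDNLW} is defined through the first-order expansion (cf.\ \cite{DPD})
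\begin{equation}\label{mild}
\bu(t)=S(t)\bu_0+\Psi(t)+\bv(t),\qquad \bv=-\II[\NN(u)].
\end{equation}

\begin{theorem}\label{THM:GWP}
Almost surely, for every $\bu_0\in X^\al$, equation \eqref{mild} has a unique solution $\bu\in C(\R_+;X^\al)$, and $\bv\in C(\R_+;H^1\times L^2)$. For all $1\le p,R<\infty$,
\begin{equation}\label{moments}
\sup_{\|\bu_0\|_{X^\al}\le R}\ \sup_{t\ge0}\ \E\|\Phi_t(\bu_0,\xi)\|_{X^\al}^p<\infty.
\end{equation}
\end{theorem}

The obstacle to \eqref{moments} is the term $\int\psi v^2\dt v$ in the derivative of the energy. It is of the same order as the damping, and its coefficient is not small. In \cite{FT} it is integrated by parts in time, following \cite{OP}, and this leads to product estimates in fractional Sobolev spaces. We instead use the potential energy $\frac14\int(v+\zeta)^4$, where $\zeta$ is a piecewise linear interpolation of $\psi$ in time. The coefficient then becomes $\psi-\zeta$, which is uniformly small, and H\"older's inequality suffices.

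This is a variant of the energy method of Burq and Tzvetkov \cite{BT}, who gain smallness by removing low frequencies from the linear solution. The function $S(t)\bu_0$ need not be bounded, and we treat it with the logarithmic argument of Yudovich and Brezis--Gallou\"et \cite{Y,BG}.

\subsection{Existence and uniqueness of the invariant measure}

Existence follows from \eqref{moments} by the Krylov--Bogolyubov method. We obtain uniqueness together with the following result, which is \cite[Theorem 1.4]{FT}.

\begin{theorem}\label{THM:conv}
For every $\bu_0\in X^\al$, the law of $\Phi_t(\bu_0,\xi)$ converges weakly to $\rho_s$ as $t\to\infty$. Equivalently, for each $n\ge1$ it converges in the Wasserstein distance associated with the metric $1\wedge n\|\bx-\by\|_{X^\al}$.
\end{theorem}

To bring two solutions together, we shift the noise so as to cancel the frequencies below $N(t)$ in the difference of their nonlinearities. Low mode controls of this kind are standard in asymptotic coupling \cite{HMS,GMR}, and the idea of adapting the scale to the size of the solution comes from \cite{FT}. There, two factors are mollified separately at a scale that depends on the unknown difference, and this dependence has to be tracked through a fixed point argument. Our $N(t)$ is an explicit function of the uncontrolled solution. The equation for the difference then has Lipschitz constant $\frac1{16}$, against a damping rate of $\frac18$.

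Girsanov's theorem turns the shift into a single inequality, \eqref{key}. We apply it twice, and conclude from the monotonicity of the $L^2$ norm along a Markov semigroup, a classical tool for Markov operators \cite{Fo}. This replaces the reduction to singular measures, the passage to total variation and the recurrence argument of \cite{FT}.

\begin{remark}
Inequality \eqref{key} is a close relative of the asymptotic log-Harnack inequalities of \cite{BWY}, and rests on the easy half of the Bou\'e--Dupuis formula \cite{BD}. Once the shift is constructed, one could also appeal to the general criteria of \cite{HMS,GMR} for uniqueness, and to that of Kulik and Scheutzow \cite{KS} for convergence. The direct argument in Section~\ref{SEC:end} needs neither these criteria nor the ergodic theorem. Like \cite{FT}, it gives no rate of convergence.
\end{remark}

\noindent{\bf Notations.}
Functions on $\T^2=\R^2/\Z^2$ are real-valued. A bold letter denotes a pair, and the same letter in italics denotes its first component. Constants may depend on $s,\gamma,\al$, which are fixed as in Theorem~\ref{THM:erg}. Constants $C_R$ may also depend on $R$ and may change from line to line.

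For real $N>0$, let $P_{\le N}$ be the Fourier projection onto $\{n\in\Z^2:\max(|n_1|,|n_2|)\le N\}$, and let $P_{>N}=1-P_{\le N}$. The dyadic blocks are $\Delta_0=P_{\le1}$ and $\Delta_j=P_{\le2^j}-P_{\le2^{j-1}}$ for $j\ge1$.

\section{Preliminaries}

Write $\|f\|_{W^{\al,p}}=\|\jn^\al f\|_{L^p}$. For $1<p<\infty$, M.~Riesz's theorem and Bernstein's inequalities give, uniformly in $N\ge\frac13$,
\begin{equation}\label{bern}
\begin{gathered}
\|P_{\le N}f\|_{L^p}\les\|f\|_{L^p},\qquad
\|P_{\le N}f\|_{L^\infty}\les N^{2/p}\|f\|_{L^p},\\
\|P_{>N}f\|_{L^p}\les N^{-\al}\|f\|_{W^{\al,p}}.
\end{gathered}
\end{equation}

\subsection{Function spaces}\label{SEC:spaces}

Let $\HH^1=H^1\times L^2$ and $\WW=W^{\al,2/\al}\times W^{\al-1,2/\al}$. Consider the Banach space of those $\bu\in\WW$ for which $S(\cdot)\bu\in C(\R_+;\WW)$ and
\[
\|\bu\|_X:=\sup_{t\ge0}e^{t/8}\|S(t)\bu\|_{\WW}<\infty.
\]
The state space $X=X^\al$ of \cite{FT} is the closure in this space of the pairs of trigonometric polynomials. It is separable. We write $B_R=\{\bu\in X:\|\bu\|_X\le R\}$.

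By definition, $\|\bu\|_\WW\le\|\bu\|_X$ and $\|S(t)\bu\|_X\le e^{-t/8}\|\bu\|_X$. By density, $S(t)$ is strongly continuous on $X$. Sobolev's inequality gives
\[
\|S(t)\bu\|_\WW\les\|S(t)\bu\|_{\HH^1}\les e^{-t/2}\|\bu\|_{\HH^1},
\]
so $\HH^1\hookrightarrow X$. Hence, for $f\in L^1_{\rm loc}(\R_+;L^2)$, the function $\II[f]$ is continuous with values in $\HH^1$, and
\begin{equation}\label{duh}
\|\II[f](t)\|_X\le C_0\int_0^te^{-(t-t')/8}\|f(t')\|_{L^2}\,dt'.
\end{equation}
We need two product estimates.

\begin{lemma}\label{LEM:prod}
\textup{(i)} If $R,N\ge1$ and $\bu,\bu'\in B_R$, then
\begin{equation}\label{lip}
\|\NN(u)-\NN(u')\|_{L^2}+N^\al\|P_{>N}(\NN(u)-\NN(u'))\|_{L^2}\les R^2\|\bu-\bu'\|_X.
\end{equation}
\textup{(ii)} If $M\ge2$, then
\begin{equation}\label{log}
\|fq^2\|_{L^2}\les\|f\|_{W^{\al,2/\al}}\big(\|q\|_{L^4}^2\log M+M^{-\al}\|q\|_{L^6}^2\big).
\end{equation}
\end{lemma}

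\begin{proof}
Since $\al<\frac13$, we have $W^{\al,2/\al}\hookrightarrow W^{\al,6}$.

(i) Given $f_1,f_2,f_3\in W^{\al,6}$, let $g_i=P_{\le N/3}f_i$. Then $P_{>N}(g_1g_2g_3)=0$. Replacing one factor at a time, and using H\"older's inequality and \eqref{bern}, we get
\[
\|P_{>N}(f_1f_2f_3)\|_{L^2}\le\|f_1f_2f_3-g_1g_2g_3\|_{L^2}\les N^{-\al}\prod_{i=1}^3\|f_i\|_{W^{\al,6}}.
\]
Also $\|f_1f_2f_3\|_{L^2}\le\prod_i\|f_i\|_{L^6}$. Apply these bounds to each term of
$\NN(u)-\NN(u')=(u^2+uu'+u'^2-3\gamma)(u-u')$.

(ii) Choose an integer $J$ with $M\le2^J<2M$. By \eqref{bern}, $\|\Delta_jf\|_{L^\infty}\les\|f\|_{W^{\al,2/\al}}$ for every $j$. Therefore
\[
\|P_{\le2^J}f\|_{L^\infty}\les\|f\|_{W^{\al,2/\al}}\log M,
\qquad
\|P_{>2^J}f\|_{L^6}\les M^{-\al}\|f\|_{W^{\al,2/\al}},
\]
and \eqref{log} follows from H\"older's inequality.
\end{proof}

\subsection{The stochastic convolution}

Write $\xi=\dt W$, where $W=\sum_n\beta_ne^{2\pi in\cdot x}$ is a cylindrical Wiener process on $L^2$. Let $(\mathcal F_t)$ be its augmented filtration.

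We use Kolmogorov's criterion in the following form. Let $\Gamma$ be a continuous centred Gaussian field on a unit cube $Q\subset\R^4$, with $\E|\Gamma(a)|^2\le\kappa^2$ and $\E|\Gamma(a)-\Gamma(b)|^2\le\kappa^2|a-b|^\sigma$. Then
$\|\Gamma\|_{L^p(\Omega;C^\theta(Q))}\le C(p,\theta,\sigma)\kappa$ for $0<\theta<\sigma/2$ and $p<\infty$.

\begin{proposition}\label{PROP:psi}
The process $\Psi$ is adapted and belongs to $C(\R_+;X)$ almost surely. There is $\theta\in(0,\al)$ such that, for every $1\le p<\infty$,
\begin{equation}\label{psi}
\sup_{t\ge0}\|\Delta_j\Psi(t)\|_{L^p(\Omega;X)}\les_p2^{-\theta j},
\qquad
\sup_{k\ge0}\E\|\psi\|_{C^\theta([k,k+1]\times\T^2)}^p<\infty.
\end{equation}
\end{proposition}

\begin{proof}
Let $\sigma=\min(s-\al,\al)$, $\theta=\sigma/4$ and $\omega_n=(\frac34+4\pi^2|n|^2)^{1/2}$. Denote the two components of $e^{\tau/2}S(\tau)\Psi(t)$ by $\Gamma_0$ and $\widetilde\Gamma_0$, and set $\Gamma_1=\jn^\al\Gamma_0$ and $\Gamma_2=\jn^{\al-1}\widetilde\Gamma_0$. By \eqref{S}, each of $\Gamma_0,\Gamma_1,\Gamma_2$ has the form
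\[
\Gamma(\tau,t,x)=\sum_{n\in\Z^2}\omega_n^{-1-\sigma}e^{2\pi in\cdot x}\int_0^te^{-(t-t')/2}m_n(\tau+t-t')\,d\beta_n(t'),
\]
with deterministic functions $m_n$ satisfying $|m_n|\les1$ and $|m_n'|\les\omega_n$.

The summands are orthogonal in $L^2(\Omega)$. By It\^o's isometry, the $n$th summand has variance $\les\omega_n^{-2-2\sigma}$. Its increment between two points $a,b\in\R_+^2\times\T^2$ has variance
\[
\les\omega_n^{-2-2\sigma}\min(1,\omega_n|a-b|)\le\omega_n^{-2-\sigma}|a-b|^\sigma.
\]
Sum over the $O(2^{2j})$ frequencies of a dyadic block and apply Kolmogorov's criterion. This gives
\[
\|\Delta_j\Gamma\|_{L^p(\Omega;C^\theta(Q_{l,k}))}\les_p2^{-\sigma j/2},
\qquad Q_{l,k}:=[l,l+1]\times[k,k+1]\times\T^2,
\]
uniformly in the integers $l,k\ge0$. Taking $\Gamma=\Gamma_0$ and $\tau=0$, and summing in $j$, we obtain the second bound in \eqref{psi}. Moreover,
\[
\sup_{t\in[k,k+1]}\|\Delta_j\Psi(t)\|_X\le\sum_{l\ge0}e^{-3l/8}\big(\|\Delta_j\Gamma_1\|_{L^\infty(Q_{l,k})}+\|\Delta_j\Gamma_2\|_{L^\infty(Q_{l,k})}\big),
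\]
and the right side is $O(2^{-\sigma j/2})$ in $L^p(\Omega)$. This proves the first bound. It also shows that, almost surely, $\sum_j\Delta_j\Psi$ converges in $X$ locally uniformly in time. Each term is a continuous adapted process in a finite-dimensional space of trigonometric polynomials, so the proof is complete.
\end{proof}

\section{Well-posedness theory}

\subsection{Local well-posedness}

Equation \eqref{mild} is the case $\bz=S(\cdot)\bu_0+\Psi$ of the deterministic equation
\begin{equation}\label{det}
\bu=\bz-\II[\NN(u)].
\end{equation}

\begin{proposition}\label{PROP:LWP}
For every $\bz\in C(\R_+;X)$, equation \eqref{det} has a unique maximal solution $\bu\in C([0,T^*);X)$, which is unbounded if $T^*<\infty$. For each $T$, the set of $\bz\in C([0,T];X)$ that admit a solution on $[0,T]$ is open, and on this set $\bu\in C([0,T];X)$ depends continuously on $\bz$.
\end{proposition}

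\begin{proof}
Suppose that $\|\bz\|_X\le R$ on $[0,1]$, with $R\ge1$. By \eqref{duh} and \eqref{lip}, the right side of \eqref{det} is a contraction on $C([0,cR^{-2}];B_{2R})$ for a small constant $c>0$. Restarting at time $t_0$ gives the same equation, with $\bz$ replaced by
\begin{equation}\label{restart}
\bz(t_0+\cdot)+S(\cdot)(\bu(t_0)-\bz(t_0)).
\end{equation}
The solution can therefore be continued as long as it stays bounded. Uniqueness and stability under perturbations of $\bz$ follow from \eqref{duh}, \eqref{lip} and Gronwall's inequality.
\end{proof}

\subsection{Global well-posedness}

\begin{proof}[Proof of Theorem~\ref{THM:GWP}]
Let $\bu_0\in B_R$, and let $\bu$ be the maximal solution of \eqref{mild}. Then $\bv=(v,\dt v)\in C([0,T^*);\HH^1)$. We have $u=\ell+\psi+v$, where the first component $\ell(t)$ of $S(t)\bu_0$ satisfies $\|\ell(t)\|_{W^{\al,2/\al}}\le Re^{-t/8}$.

\smallskip
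\emph{Step 1: the energy.}
For each integer $k\ge0$, let $H_k=\|\psi\|_{C^\theta([k,k+1]\times\T^2)}$, and divide $[k,k+1]$ into $n_k=1+\lceil(40H_k)^{1/\theta}\rceil$ equal intervals. Let $\zeta$ agree with $\psi$ at their endpoints and be affine in time on each of them. Put $Z(t)=1+H_k+n_k$ for $t\in[k,k+1)$. By construction and by \eqref{psi},
\begin{equation}\label{zeta}
|\psi-\zeta|\le\tfrac1{40},\qquad|\zeta|+|\dt\zeta|\le Z,\qquad
\sup_{t\ge0}\E[Z(t)^p]<\infty\quad\text{for all }p<\infty.
\end{equation}
The process $\zeta$ is not adapted, but it enters only pathwise computations. Define
\[
q:=v+\zeta,\qquad
E:=3+\frac12\|Dv\|_{L^2}^2+\frac12\|\jn v\|_{L^2}^2+\frac14\|q\|_{L^4}^4.
\]
Then $E(0)=3$, $\|\bv\|_{\HH^1}^2\les E$ and $\|q\|_{L^6}^2\les E+Z^2$.

Since $(D^2+\jn^2)v=-\NN(u)$, the quadratic part $E_0$ of $E$ satisfies $E_0'=-E_0-\int\NN(u)Dv$. This identity holds for each Fourier mode, and its integrated form can be summed because $\NN(u)\in C_tL^2$. Next, $q$ is continuous in $L^6$ and piecewise $C^1$ in $L^2$. Away from the interpolation times we thus have
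\[
\frac d{dt}\,\frac14\int q^4=\int q^3\dt q=\int q^3(Dv+D\zeta)-\frac12\int q^4.
\]
Adding the two identities gives
\begin{equation}\label{Eid}
E'+E=3+\int\Big(q^3D\zeta-\frac14q^4\Big)-\int(\NN(u)-q^3)Dv.
\end{equation}

\smallskip
\emph{Step 2: a differential inequality.}
By Young's inequality, the first integral in \eqref{Eid} is at most $CZ^4$. For the second, let $\eta=u-q=\ell+\psi-\zeta$, so that $|\eta|\le|\ell|+\frac1{40}$. Young's inequality also gives
\[
|u^3-q^3|\le4|\eta|q^2+4|\eta|^3,\qquad
3|\gamma u|\le\tfrac1{40}q^2+C(1+|\eta|).
\]
Consequently,
\[
|\NN(u)-q^3|\le\tfrac18q^2+C(1+|\ell|^3)+4|\ell|q^2.
\]
We pair these three terms with $|Dv|$. Using \eqref{log} with $M=E^{1/\al}$ for the last one, we find
\begin{align*}
\tfrac18\|q^2\|_{L^2}\|Dv\|_{L^2}&\le\tfrac14E,\\
C\|1+|\ell|^3\|_{L^2}\|Dv\|_{L^2}&\le\tfrac14E+C_R,\\
\|\ell q^2\|_{L^2}\|Dv\|_{L^2}&\les Re^{-t/8}\Big(E^{1/2}\log E+\frac{E+Z^2}{E}\Big)E^{1/2}
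\les Re^{-t/8}(E\log E+Z^2).
\end{align*}
Hence there is a deterministic constant $b=b(R)$ such that
\begin{equation}\label{Eineq}
E'+\tfrac12E\le b\big(e^{-t/8}E\log E+Z^4\big)\qquad\text{a.e.\ on }[0,T^*).
\end{equation}

\smallskip
\emph{Step 3: integration.}
Fix $T<T^*$. On $[0,T]$, the energy $E$ is at most
\[
Y(t):=3+b\int_0^TZ^4\,dt'+b\int_0^te^{-t'/8}E\log E\,dt'.
\]
It follows that $(\log\log Y)'\le be^{-t/8}$, and so
\[
E(T)\le\Big(3+b\int_0^TZ^4\,dt\Big)^{a},\qquad a:=e^{8b}.
\]
Thus $\bv$ is bounded in $\HH^1$ on bounded time intervals, and $T^*=\infty$.

By \eqref{zeta}, the same bound gives $\|E(t)\log E(t)\|_{L^p(\Omega)}\le C(p,R)(1+t)^{2a}$. The right side of \eqref{Eineq} is therefore bounded in $L^p(\Omega)$ uniformly in time. Integrating \eqref{Eineq} once more, we get
\[
\|E(t)\|_{L^p(\Omega)}\le3+C(p,R)\int_0^te^{-(t-t')/2}\,dt'\le3+2C(p,R).
\]
Together with \eqref{mild} and \eqref{psi}, this proves \eqref{moments}.
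\end{proof}

\section{Semigroup property and existence of an invariant measure}

For bounded Borel $F:X\to\R$, let $\Pt tF(\bu_0)=\E[F(\Phi_t(\bu_0,\xi))]$.

\begin{proposition}\label{PROP:exist}
The family $(\Pt t)_{t\ge0}$ is a Feller Markov semigroup on $X$, and it has an invariant probability measure.
\end{proposition}

\begin{proof}
By Proposition~\ref{PROP:LWP}, $\Phi_t(\bu_0,\xi)$ is a continuous function of $\bu_0$ and $\Psi|_{[0,t]}$. Hence it is $\mathcal F_t$-measurable, and $\Pt t$ preserves bounded continuous functions. The shifted noise $\xi(t+\cdot)$ is a white noise independent of $\mathcal F_t$, with stochastic convolution $\Psi(t+\cdot)-S(\cdot)\Psi(t)$. By \eqref{restart} and uniqueness,
\[
\Phi_{t+t'}(\bu_0,\xi)=\Phi_{t'}\big(\Phi_t(\bu_0,\xi),\xi(t+\cdot)\big).
\]
This gives the Markov property and the identity $\Pt{t+t'}=\Pt t\Pt{t'}$.

By the Krylov--Bogolyubov theorem \cite[Chapter 11]{DPZ}, a Feller process with continuous paths has an invariant probability measure as soon as its laws at times $t\ge0$, from one initial datum, are tight. Take $\bu(t)=\Phi_t(\mathbf 0,\xi)$. By \eqref{lip}, $\|\Delta_j\NN(u)\|_{L^2}\les2^{-\al j}(1+\|\bu\|_X)^3$. So \eqref{psi}, \eqref{duh} and \eqref{moments} give $\E\|\Delta_j\bu(t)\|_X\les2^{-\theta j}$, uniformly in $t$. Therefore
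\[
\sup_{t\ge0}\E[\Lambda(\bu(t))]<\infty,\qquad\text{where }\Lambda(\bx):=\sum_{j\ge0}2^{\theta j/2}\|\Delta_j\bx\|_X.
\]
We have $\|\bx\|_X\le\Lambda(\bx)$ and $\|P_{>2^j}\bx\|_X\le2^{-\theta j/2}\Lambda(\bx)$, and $P_{\le2^j}$ has finite rank. The sublevel sets of $\Lambda$ are thus totally bounded in $X$, and Markov's inequality gives tightness.
\end{proof}

\section{Uniqueness of the invariant measure}

\subsection{Construction of the Girsanov shift}

For $h\in L^2(\R_+\times\T^2)$, put $\Psi^h=\Psi+\II[\sqrt2\,\jn^{-s}h]$. We write $\Phi_t(\bu_0,\xi+h)$ for the solution of \eqref{mild} with $\Psi^h$ in place of $\Psi$.

\begin{proposition}\label{PROP:shift}
Let $R\ge1$, $\bx,\by\in B_R$ and $r=\|\bx-\by\|_X$. There are a continuous adapted $X$-valued process $\bw$ and a progressively measurable $L^2$-valued process $h$ such that, almost surely, for all $t\ge0$,
\begin{equation}\label{couple}
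\Phi_t(\by,\xi+h)=\Phi_t(\bx,\xi)+\bw(t),\qquad\|\bw(t)\|_X\le re^{-t/16}.
\end{equation}
Moreover,
\begin{equation}\label{cost}
\E\int_0^\infty\|h(t)\|_{L^2}^2\,dt\le C_Rr^2.
\end{equation}
\end{proposition}

\begin{proof}
Let $\bu(t)=\Phi_t(\bx,\xi)$. For a constant $K\ge1$, set
\[
A(t)=\|\bu(t)\|_X+2R,\qquad N(t)=(KA(t)^2)^{1/\al},
\]
and
\[
f(t,\bw)=P_{>N(t)}\big(\NN(u(t)+w)-\NN(u(t))\big).
\]
By \eqref{lip}, the map $f(t,\cdot):B_{2R}\to L^2$ has Lipschitz constant $\les N(t)^{-\al}A(t)^2=K^{-1}$, and $f(t,\mathbf0)=0$. Fix $K$ so that this constant is at most $1/(16C_0)$, with $C_0$ as in \eqref{duh}. We solve
\begin{equation}\label{weq}
\bw(t)=S(t)(\by-\bx)-\II[f(\cdot,\bw)](t)
\end{equation}
in the set of $\bw\in C(\R_+;X)$ with $\|\bw(t)\|_X\le re^{-t/16}$ for all $t$. This set is complete for the supremum distance, and its elements take values in $B_{2R}$. The right side of \eqref{weq} maps it to itself, by \eqref{duh} and the identity
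\[
re^{-t/8}+\frac1{16}\int_0^te^{-(t-t')/8}\,re^{-t'/16}\,dt'=re^{-t/16}.
\]
The map is a contraction, with constant $\frac1{16}\int_0^\infty e^{-t/8}dt=\frac12$. Its fixed point $\bw$ is the limit of the Picard iterates starting from $\mathbf0$, so it is adapted.

Now define
\[
h(t)=\frac1{\sqrt2}\jn^sP_{\le N(t)}\big(\NN(u(t)+w(t))-\NN(u(t))\big).
\]
Adding \eqref{weq} to the equation for $\bu$ gives
\[
\bu+\bw=S(\cdot)\by+\Psi^h-\II[\NN(u+w)],
\]
which proves \eqref{couple}. Finally, by \eqref{lip},
\[
\|h(t)\|_{L^2}\les N(t)^sA(t)^2\|\bw(t)\|_X\les A(t)^{2+2s/\al}\,re^{-t/16},
\]
so \eqref{cost} follows from \eqref{moments}.
\end{proof}

\begin{proposition}\label{PROP:key}
In the setting of Proposition~\ref{PROP:shift}, for every Borel function $G:X\to[-1,1]$ and all $t,\lambda>0$,
\begin{equation}\label{key}
\big|\E[G(\Phi_t(\bx,\xi)+\bw(t))]-\Pt tG(\by)\big|
\le\lambda e^{2\lambda}\Var\big[G(\Phi_t(\by,\xi))\big]+\frac{C_Rr^2}{\lambda}.
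\end{equation}
\end{proposition}

\begin{proof}
Let $h_m$ equal $h$ until $\int_0^\cdot\|h\|_{L^2}^2$ reaches $m$, and $0$ afterwards. Set
\[
\Theta_m=\int_0^t\langle h_m,dW\rangle+\frac12\int_0^t\|h_m\|_{L^2}^2\,dt'.
\]
Since $\int_0^t\|h_m\|_{L^2}^2\le m$, Girsanov's theorem \cite[Chapter 10]{DPZ} says that $e^{-\Theta_m}\PP$ is a probability measure under which $\xi+h_m$ is a white noise on $[0,t]$. For any bounded Borel function $g$ on $C([0,t];X)$, Jensen's inequality and \eqref{cost} therefore give
\[
\log\E\big[e^{g(\Psi)}\big]=\log\E\big[e^{g(\Psi^{h_m})-\Theta_m}\big]\ge\E[g(\Psi^{h_m})]-C_Rr^2.
\]
Almost surely $h_m=h$ for all large $m$. By bounded convergence,
\begin{equation}\label{entropy}
\E[g(\Psi^h)]\le\log\E\big[e^{g(\Psi)}\big]+C_Rr^2.
\end{equation}

Take $g(\Psi)=\pm\lambda\big(G(\Phi_t(\by,\xi))-\Pt tG(\by)\big)$, and let $g=0$ on paths for which the solution does not exist on $[0,t]$. This is a Borel function of the path by Proposition~\ref{PROP:LWP}. We have $\E[g(\Psi)]=0$ and $|g|\le2\lambda$. The inequality $e^a\le1+a+a^2e^{|a|}$ then gives
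\[
\log\E\big[e^{g(\Psi)}\big]\le\lambda^2e^{2\lambda}\Var\big[G(\Phi_t(\by,\xi))\big].
\]
Insert this in \eqref{entropy}, evaluate $g(\Psi^h)$ using \eqref{couple}, and divide by $\lambda$.
\end{proof}

\subsection{Proof of Theorems \ref{THM:erg} and \ref{THM:conv}}\label{SEC:end}

An invariant probability measure exists by Proposition~\ref{PROP:exist}. Let $\rho$ be any such measure, and let $F:X\to[-1,1]$ be $1$-Lipschitz. It suffices to show that
\begin{equation}\label{goal}
\lim_{t\to\infty}\Pt tF(\bx)=\int F\,d\rho\qquad\text{for every }\bx\in X.
\end{equation}
Indeed, \eqref{goal} says that the law of $\Phi_t(\bx,\xi)$ converges weakly to $\rho$. Weak limits are unique, so there is only one $\rho$. Moreover, on a complete separable metric space with bounded metric, weak convergence is equivalent to convergence in the Wasserstein distance \cite[Theorem 6.9]{V}.

First apply \eqref{key} with $G=F$ and $\lambda=r\le2R$, for $\bx\ne\by$. Since $\|\bw(t)\|_X\le r$, we obtain a constant $L_R$, independent of $t$, such that
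\begin{equation}\label{equi}
|\Pt tF(\bx)-\Pt tF(\by)|\le L_R\|\bx-\by\|_X\qquad\text{for all }\bx,\by\in B_R.
\end{equation}

Next take $G=\Pt tF$. The variance in \eqref{key} is now
\[
V_t(\by):=\Pt t\big[(\Pt tF)^2\big](\by)-\big(\Pt{2t}F(\by)\big)^2.
\]
By Jensen's inequality and invariance, $\|\Pt tF\|_{L^2(\rho)}$ is nonincreasing in $t$, so it has a limit. Using invariance again,
\begin{equation}\label{var}
\int V_t\,d\rho=\|\Pt tF\|_{L^2(\rho)}^2-\|\Pt{2t}F\|_{L^2(\rho)}^2\longrightarrow0\qquad\text{as }t\to\infty.
\end{equation}

Let $\bx,\by\in B_R$ and $\lambda>0$. By \eqref{moments}, the event $\|\Phi_t(\bx,\xi)\|_X>\lambda$ has probability at most $C_R/\lambda$. Outside this event, \eqref{couple} and \eqref{equi} give
\[
\big|G(\Phi_t(\bx,\xi)+\bw(t))-G(\Phi_t(\bx,\xi))\big|\le2RL_{\lambda+2R}\,e^{-t/16}.
\]
Since $\Pt tG=\Pt{2t}F$, inequality \eqref{key} yields
\[
|\Pt{2t}F(\bx)-\Pt{2t}F(\by)|\le\lambda e^{2\lambda}V_t(\by)+\frac{C_R}\lambda+2RL_{\lambda+2R}\,e^{-t/16}.
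\]
Integrate in $\by$ with respect to $\rho$, bounding the left side by $2$ when $\by\notin B_R$. By invariance and \eqref{var},
\[
\limsup_{t\to\infty}\Big|\Pt{2t}F(\bx)-\int F\,d\rho\Big|\le\frac{C_R}\lambda+2\rho(X\setminus B_R).
\]
Letting $\lambda\to\infty$ and then $R\to\infty$ proves \eqref{goal}. \qed

\end{document}
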